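# Equilibria of thin elastic rods in the bending regime: physical growth, the sharp energy threshold, and error estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mora, Müller and Schultz proved that stationary points of a thin elastic strip converge to equilibria of the elastica, provided that the stress is globally Lipschitz and the energy is $O(h^2)$. We prove convergence in every dimension for densities of polynomial growth, and for densities that blow up as $\det F\to0$. For smooth data we weaken the energy hypothesis to $o(h)$ and obtain an error estimate at fixed $h$; both are sharp. For Ball's notion of stationarity we show that convergence to an equilibrium can fail in the bending regime. It holds if the convergence is uniform and the limit curve is embedded. We also treat rods clamped at both ends.

## 1. Setting and results

### 1.1 The elastic body

Let $d\ge2$. Let $S\subset\mathbb R^{d-1}$ be a bounded Lipschitz domain with $|S|=1$ and $\int_Sx'\,dx'=0$, and let $\Omega=(0,L)\times S$. We write
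$$x=(x_1,x'),\qquad \hat x=(0,x'),\qquad \nabla_h=(\partial_1,h^{-1}\nabla'),\qquad \bar f(x_1)=\int_Sf\,dx'.$$
For $g\in L^1(0,L;\mathbb R^d)$ consider
$$J^h(y)=E_h(y)-h^2\int_\Omega g(x_1)\cdot y,\qquad E_h(y)=\int_\Omega W(\nabla_hy).$$
All deformations $y\in W^{1,2}(\Omega;\mathbb R^d)$ have finite energy and satisfy $y(0,x')=h\hat x$. We always assume:

* **(W1)** $W$ is finite and differentiable either on all matrices or on $\{\det F>0\}$, and is $+\infty$ elsewhere. Moreover $W(RF)=W(F)$ for $R\in SO(d)$.
* **(W2)** $W(I)=0$ and $W\ge c\operatorname{dist}^2(\cdot,SO(d))$.
* **(W3)** $W$ is $C^2$ near $I$.
* **(W4)** The Kirchhoff stress $\tau(F)=DW(F)F^T$ satisfies $|\tau|\le C(1+W)$.

By (W1), $\tau$ is symmetric. The tensor $\mathcal L=D^2W(I)$ vanishes on skew matrices, takes symmetric values, and is positive definite on symmetric matrices. For $p\geq2$ we sometimes assume
$$W(F)\ge c|F|^p-C.\tag{C$_p$}$$
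All these conditions hold for the polyconvex density
$$W_p(F)=\tfrac dp\big((|F|^2/d)^{p/2}-1\big)-\log\det F\qquad(\det F>0).$$
We call the data **regular** if $\partial S$ is smooth (automatic for $d=2$) and $D^2W$ is Lipschitz near $I$.

A deformation is stationary if
$$\int_\Omega DW(\nabla_hy):\nabla_h\psi=h^2\int_\Omega g\cdot\psi\tag{1.1}$$
for all test fields $\psi$ in one of the following settings.

* **(S1) Weak solutions.** For some $p\ge2$, (C$_p$) holds and $|DW(F)|\le C(1+|F|^{p-1})$ for all $F$. The test fields are all $\psi\in W^{1,p}$ vanishing on $\{x_1=0\}$.
* **(S2) Local outer variations.** (C$_p$) holds for some $p>d$, so $y$ is continuous on $\overline\Omega$. A test field vanishes near $\{x_1=0\}$, and near each point of $\overline\Omega$ it equals $\phi\circ y$ for some $\phi\in C^1(\mathbb R^d;\mathbb R^d)$.
* **(S3) Ball's condition** [B]. The test fields are $\phi\circ y$, where $\phi\in C^1(\mathbb R^d;\mathbb R^d)$ is bounded, has bounded gradient, and vanishes on $\{0\}\times hS$.

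Settings (S2) and (S3) allow *physical growth*, meaning $W(F)\to\infty$ as $\det F\to0^+$.

Local minimizers satisfy (S3), and they satisfy (S2) when $p>d$, by the following argument of Ball. In both cases $\nabla_h\psi=B\nabla_hy$ with $B\in L^\infty$. For $F_t=(I+tB)F$ we have $\frac d{dt}W(F_t)=\tau(F_t):B(I+tB)^{-1}$. By (W4) and Gronwall's inequality, this is bounded by $C(1+W(F))$ for small $|t|$. Dominated convergence gives (1.1).

When (C$_p$) holds with $p>d$, weak solutions with $DW(\nabla_hy)\in L^{p'}$ also satisfy (S2), by density.

### 1.2 The rod

Define a symmetric operator $\mathcal B$ on the space $\mathfrak{so}(d)$ of skew matrices by
$$\mathcal BK:K=\min_{\beta\in W^{1,2}(S;\mathbb R^d)}\int_S\mathcal LG:G\,dx',\qquad G=K\hat x\otimes e_1+\nabla\beta,\tag{1.2}$$
where $\nabla\beta=(0\,|\,\nabla'\beta)$. The bending–torsion energy [MM1] of a curve $\gamma$ with frame $R:[0,L]\to SO(d)$, $\gamma'=Re_1$, is
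$$\int_0^L\big(\tfrac12\mathcal B(R^TR'):R^TR'-g\cdot\gamma\big).$$
Put $n(s)=\int_s^Lg$. The Euler–Lagrange equations, with the moment $M\in\mathfrak{so}(d)$, are
$$\gamma'=Re_1,\qquad R'=\mathcal F(R,M):=R\,\mathcal B^{-1}(R^TMR),\qquad M'=-\operatorname{skew}(n\otimes Re_1).\tag{1.3}$$

A **free-ended solution** is a solution of (1.3) with $\gamma(0)=0$ and $M(L)=0$. It is a **cantilever equilibrium** if also $R(0)=I$. For $d=2$, with $R$ the rotation by $\theta$, cantilever equilibria are exactly the solutions of the limit problem of [MMS]:
$$-\tfrac{\mathsf E}{12}\theta''-n\cdot(-\sin\theta,\cos\theta)=0,\qquad\theta(0)=\theta'(L)=0,$$
where $\mathsf E$ is Young's modulus.

We write $y^h\to(\gamma,R)$ if $y^h\to\gamma$ in $W^{1,2}(\Omega)$ and $\nabla_hy^h\to R$ in $L^2(\Omega)$.

### 1.3 Previous results

The following results assume $E_h(y^h)=O(h^2)$, at most linear growth of $DW$, and a free end at $x_1=L$. They prove subsequential convergence to cantilever equilibria, without a rate.

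* Mora, Müller and Schultz [MMS] treat $d=2$.
* Mora and Müller [MM2] treat $d=3$.
* Pawelczyk [P] treats inhomogeneous rods in $d=3$.

Physical growth has been treated, using (S3), when the limit is the undeformed body. Mora and Scardia [MS] treat von Kármán plates. Davoli and Mora [DM] treat rods with loads of order $h^\alpha$ and energy $O(h^{2\alpha-2})$ for $\alpha>2$, which excludes the bending regime $\alpha=2$.

Mielke's centre manifold approach [Mi] works at fixed thickness, but requires uniformly small strain.

### 1.4 New results

**Theorem 1.** Let $h\to0$, and let $y^h$ be stationary in the sense (S1) or (S2). Assume either

1. $E_h(y^h)=O(h^2)$, or
2. $E_h(y^h)=o(h)$ and the data are regular.

Then a subsequence converges to a cantilever equilibrium.

The theorems of [MMS] and [MM2] are contained in case 1 with (S1) and $p=2$. No injectivity is assumed, and the limit curve may cross itself.

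**Theorem 2.** Let $y^h$ be stationary in the sense (S3), with $E_h(y^h)=O(h^2)$. Then a subsequence converges to some $(\gamma,R)$. Suppose that $\gamma$ is injective on $[0,L]$ and that one of the following holds:

1. (C$_p$) holds for some $p>d$;
2. $y^h\to\gamma$ in $L^\infty(\Omega)$;
3. $h^{-2}W(\nabla_hy^h)$ is equi-integrable.

Then $(\gamma,R)$ is a cantilever equilibrium.

Both theorems follow from an estimate at fixed $h$. By (W3), there is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ and
$$|DW(I+G)-\mathcal LG|\le|G|\,\omega(|G|)\quad\text{for small }G.$$
For regular data we take $\omega(t)=Ct$.

**Theorem 3.** Let $y$ be stationary and put $E=E_h(y)$. In cases (S1) and (S2) put $\mathcal D=0$. In case (S3) assume that, for some $\mu\in(0,1]$,
$$|\bar y(s)-\bar y(t)|\ge\mu|s-t|\quad\text{whenever }|s-t|\ge h,\tag{1.4}$$
and put $\mathcal D=h^{-2}\int_\Omega W(\nabla_hy)\min(1,|y-\bar y|)$.

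There are constants $c_0,C>0$, and $C_\sigma$ for each $\sigma\in(0,1]$, depending only on the data and $\mu$, such that the following holds. Set
$$\delta=h+\frac Eh+\frac{\sqrt E\,\omega(\sqrt E)}h+\mathcal D,\qquad \Delta=C_\sigma\delta+C\sigma\frac{\sqrt E}h.$$
If $h\le c_0$ and $E\le c_0h$, there is a free-ended solution with
$$\|\nabla_hy-R\|_{L^2}+\|y-\gamma\|_{W^{1,2}}\le\Delta,\qquad |R(0)-I|\le\Delta+C\sqrt{E_0/h}.$$
Here $E_0\le E$ is the elastic energy in $\{x_1<Ch\}$. If $\partial S$ is smooth, one may take $\sigma=0$.

In particular, for regular data in cases (S1) and (S2),
$$\boxed{\ \|\nabla_hy-R\|_{L^2}+\|y-\gamma\|_{W^{1,2}}\le C\Big(h+\frac{E_h(y)}h\Big).\ }\tag{1.5}$$
So a stationary point with energy $O(h^2)$ is $O(h)$-close to an exact rod solution whose clamp is turned by $O(\sqrt h)$. Correcting the clamp gives a rate of convergence to cantilever equilibria.

**Corollary 4.** For regular data there is $\vartheta\in(0,\frac12]$ with the following property. Stationary points of type (S1) or (S2) with energy $O(h^2)$ lie within $O(h^\vartheta)$ of the set of cantilever equilibria, in the norms of (1.5). For every $g$ and almost every $Q\in SO(d)$, one may take $\vartheta=\frac12$ for the load $Qg$.

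**Theorem 5.** Let $y^h$ satisfy (S1) or (S2), but only for test fields that also vanish near $\{x_1=L\}$. Let $E_h(y^h)=O(h^2)$. Then a subsequence converges to some $(\gamma,R)$ with $\gamma(0)=0$ and $R(0)=I$. Either $\gamma$ is a straight segment, or $(\gamma,R)$ solves (1.3) with $n$ replaced by $n+n_0$, for some $n_0\in\mathbb R^d$ and some $M$.

In particular, if $y^h(L,x')=b+hQ\hat x$ with $|b|<L$ and $Q\in SO(d)$, the limit is an equilibrium of the rod clamped at both ends.

**Theorem 6 (sharpness).** Let $g=0$ and $S=(-\frac12,\frac12)^{d-1}$.

1. There is a smooth $W$ satisfying (W1)–(W4), with globally Lipschitz derivative, for which Theorem 1 fails if $o(h)$ is replaced by $\le ch$, however small $c>0$ is. For this $W$, the order of the bound (1.5) is attained for every sufficiently small value of $E/h$.
2. There is a $W$ with physical growth, satisfying (W1)–(W4) and (C$_p$) with $p>d$, for which Theorem 2 fails without the injectivity of $\gamma$.

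We do not treat the inhomogeneous materials of [P]. We do not know whether conditions 1–3 in Theorem 2 can be dropped altogether, or whether the order $\sqrt h$ at the clamp is optimal.

**Method.** We cut the rod into cells of length comparable to $h$ and use geometric rigidity on each, as in [FJM, MM1, MMS]. We then test (1.1) with a *hinge*: a field that vanishes to the left of one cell and is an exact infinitesimal rigid motion of the deformed body to the right of it. Inside the cell, the hinge is built from Saint-Venant's solutions. Betti's reciprocity, a classical tool for linear beams and plates (see [GW]), then shows that suitably corrected cell rotations satisfy an Euler scheme for (1.3) with summable errors. This replaces the compensated compactness and truncation arguments of [MMS, MM2].

## 2. A linear identity

By the Korn and Poincaré inequalities on $S$, problem (1.2) has a minimizer $\beta_K$, which we can choose linear in $K$. Put $G_K=K\hat x\otimes e_1+\nabla\beta_K$ and $\Sigma_K=\mathcal LG_K$. For all $\beta\in W^{1,2}(S;\mathbb R^d)$ and $A\in\mathfrak{so}(d)$,
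$$\int_S\Sigma_K:\nabla\beta=0,\qquad \mathcal BK:A=\int_S\Sigma_Ke_1\cdot A\hat x.\tag{2.1}$$
We need three further facts.

*The operator $\mathcal B$ is positive definite.* Suppose $\operatorname{sym}G_K=0$. The $(1,1)$ entry gives $K_{1j}=0$ for all $j$. The $(1,i)$ entries give $(K\hat x)_i=-\partial_i(\beta_K)_1$ for $i\ge2$. Thus $(K_{ij})_{i,j\ge2}$ is symmetric as well as skew, and $K=0$.

*We have $\int_S\Sigma_K=0$.* The first column of $\bar G_K$ vanishes because $\int_Sx'=0$. The other columns of $\mathcal L\bar G_K$ vanish, by (2.1) with linear $\beta$. Hence $\mathcal L\bar G_K:\bar G_K=0$, and so $\mathcal L\bar G_K=0$.

*If $\partial S$ is smooth, then $\beta_K\in C^\infty(\overline S)$.* This is standard regularity for a coercive Neumann problem with constant coefficients and smooth data. For $d=2$, $\beta_K$ is a quadratic polynomial.

Fix an even $\eta\in C_c^\infty(-\frac12,\frac12)$ with $\int\eta=1$. Let $X$ vanish on $(-\infty,-\frac12]$ and solve $X'''(t)=\eta(t)-\eta(t-1)$. Put $\chi=X'$. Then $\chi(t)=1$ and $X(t)=t-\frac12$ for $t\ge\frac32$. Define the hinge
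$$\phi_K(x)=X(x_1)Ke_1+\chi(x_1)K\hat x+\chi'(x_1)\beta_K(x').$$
It vanishes for $x_1\le-\frac12$, and it equals $\phi_+(x):=K(x-\frac12e_1)$ for $x_1\ge\frac32$. Its gradient is
$$\nabla\phi_K=\chi K+H_K,\qquad H_K=\chi'G_K+\chi''\beta_K\otimes e_1.\tag{2.2}$$

Let $Z_k=(k-\frac12,k+\frac12)\times S$. For $u\in W^{1,2}(Z_k;\mathbb R^d)$, define $\Theta_k(u)\in\mathfrak{so}(d)$ by requiring, for all $K$,
$$\mathcal BK:\Theta_k(u)=\int_{Z_k}\eta(x_1-k)\big(\Sigma_Ke_1\cdot u-(\mathcal L\nabla u)e_1\cdot\beta_K\big)\,dx.$$

**Lemma 7.** For $A\in\mathfrak{so}(d)$ and $b\in\mathbb R^d$,
$$\Theta_k(Ax+b)=A,\qquad|\Theta_k(u)|\le C\|\nabla u\|_{L^2(Z_k)}.\tag{2.3}$$
For $u\in W^{1,2}((k-\frac12,k+\frac32)\times S;\mathbb R^d)$,
$$\int\mathcal L\nabla u:H_K(x-ke_1)\,dx=\mathcal BK:\big(\Theta_{k+1}(u)-\Theta_k(u)\big).\tag{2.4}$$

*Proof.* The identity in (2.3) follows from (2.1), $\int_S\Sigma_K=0$ and $\mathcal LA=0$. In particular $\Theta_k$ annihilates constants, so Poincaré's inequality gives the bound.

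For (2.4), take $k=0$. Using (2.1) on each cross-section and integrating by parts in $x_1$,
$$\int\chi'\,\mathcal L\nabla u:G_K=\int\chi'\,\Sigma_Ke_1\cdot\partial_1u=-\int\chi''\,\Sigma_Ke_1\cdot u.$$
Add $\int\chi''(\mathcal L\nabla u)e_1\cdot\beta_K$ and insert $\chi''=\eta-\eta(\cdot-1)$. ∎

## 3. Cells and local frames

Put $\ell=L/h$, $U=(0,\ell)\times S$ and $v(x)=h^{-1}y(hx_1,x')$. Then $\int_UW(\nabla v)=E/h$ and $v=\hat x$ on $\{x_1=0\}$. For the correspondingly rescaled test fields, (1.1) becomes
$$\int_UDW(\nabla v):\nabla\psi=h^3\int_0^\ell g(ht)\cdot\bar\psi(t)\,dt.\tag{3.1}$$

Fix an integer $N\ge3$. We take $N=3$, except in case (S3) of Theorem 3, where $N$ is chosen in Section 4 in terms of $S$ and $\mu$ only. For each integer $k\in[0,\ell]$, choose an interval $I_k\subset(0,\ell)$ of length $2N$ containing $(k-N,k+N)\cap(0,\ell)$. Put
$$Q_k=I_k\times S,\qquad\varepsilon_k^2=\int_{Q_k}W(\nabla v).$$
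The cells $Q_k$ are translates of one cylinder and have bounded overlap. Hence
$$\sum_k\varepsilon_k^2\le CE/h,\qquad\sum_k\varepsilon_k\le C\sqrt E/h.\tag{3.2}$$

We use the rigidity theorem [FJM, Theorem 3.1]: on a bounded Lipschitz domain $Q\subset\mathbb R^d$, every $w\in W^{1,2}(Q;\mathbb R^d)$ admits $R\in SO(d)$ with
$$\|\nabla w-R\|_{L^2}\le C(Q)\|\operatorname{dist}(\nabla w,SO(d))\|_{L^2}.$$
Let $R_k$ be such a rotation for $v$ on $Q_k$. Put $v_k=\bar v(k)$, and define on all of $U$
$$\xi_k=R_k^T(v-v_k),\qquad u_k=\xi_k-(x-ke_1).$$
Since $\bar u_k(k)=0$, the Poincaré and trace inequalities give the first bound below. The second follows by comparing $R_k$ and $R_{k+1}$ on $(k,k+1)\times S$.
$$\|u_k\|_{W^{1,2}(Q_k)}+\sup_{t\in\overline{I_k}}\|u_k(t,\cdot)\|_{L^2(S)}\le C\varepsilon_k,\qquad|R_{k+1}-R_k|\le C(\varepsilon_k+\varepsilon_{k+1}).\tag{3.3}$$
Under (C$_p$) we have $|F-R_k|^p\le C(|F-R_k|^2+W(F))$, and therefore
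$$\|u_k\|^p_{W^{1,p}(Q_k)}\le C\varepsilon_k^2.\tag{3.4}$$

We choose $c_0$ so small that $\ell>2N+2$, that $\varepsilon_k\le1$, and that the supremum in (3.3) is at most $1$. If (C$_p$) holds with $p>d$, Morrey's inequality lets us also arrange
$$\|u_k\|_{L^\infty(Q_k)}\le\tfrac14.\tag{3.5}$$

At the clamp we argue as in [MMS]. On $\{x_1=0\}$ we have $u_N-\bar u_N=(R_N^T-I)\hat x$. By (3.3), $|R_N^Te_j-e_j|\le C\varepsilon_N$ for $j\ge2$. The first column of a rotation is a polynomial function of the others, so
$$|R_N-I|\le C\varepsilon_N.\tag{3.6}$$

These estimates contain the usual compactness statement. Suppose $E_h(y^h)=O(h^2)$, take $N=3$, and put $R^h(s)=R_{\lfloor s/h\rfloor}$. By (3.2), (3.3) and the Cauchy–Schwarz inequality,
$$\|\nabla_hy^h-R^h\|_{L^2}\le Ch,\qquad|R^h(t)-R^h(s)|\le C\sqrt{|t-s|+h}.\tag{3.7}$$
By the Arzelà–Ascoli argument, a subsequence satisfies $y^h\to(\gamma,R)$, where $R$ is continuous, $\gamma'=Re_1$, $\gamma(0)=0$ and $R(0)=I$. Moreover $\bar y^h\to\gamma$ uniformly.

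## 4. Nonlinear hinges

Choose $\tilde\beta_K\in C_c^\infty(\mathbb R^{d-1};\mathbb R^d)$, linear in $K$, with $\|\tilde\beta_K-\beta_K\|_{W^{1,2}(S)}\le\sigma|K|$. If $\partial S$ is smooth, this is possible with $\sigma=0$. Define $\tilde\phi_K$ and $\tilde H_K$ on $\mathbb R^d$ by replacing $\beta_K$ with $\tilde\beta_K$. They are smooth and satisfy $\nabla\tilde\phi_K=\chi K+\tilde H_K$. Also
$$\|\tilde H_K-H_K\|_{L^2(\mathbb R\times S)}\le C\sigma|K|.\tag{4.1}$$
Put $k_*=\lfloor\ell\rfloor-N$.

**Lemma 8.** Under the hypotheses of Theorem 3 there are numbers $q_k\geq0$, for $N\le k<k_*$, with $\sum_kq_k\le C\delta$ and the following property. For each such $k$ and each $K\in\mathfrak{so}(d)$ with $|K|\le1$, put $A=R_kKR_k^T$. Then there is an admissible test field $\psi$ with
$$\sup_t\big|\bar\psi(t)-\mathbf 1_{\{t>k\}}A(\bar v(t)-v_k)\big|\le C_\sigma,\tag{4.2}$$
$$\Big|\int_UDW(\nabla v):\nabla\psi-\int_{Q_k}\mathcal L\nabla u_k:\tilde H_K(x-ke_1)\Big|\le C_\sigma q_k.\tag{4.3}$$
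In cases (S1) and (S2) we also have $q_k\le C\varepsilon_k$, and $\psi=A(v-v_k)-\frac12R_kKe_1$ for $x_1\ge k+2$.

*Proof.* We take
$$q_k=\varepsilon_k^2+\int_{Q_k}|\nabla u_k|\,\omega(|\nabla u_k|)+b_k.$$
Here $b_k=0$ in cases (S1) and (S2). In case (S3), $b_k$ is defined below and satisfies $\sum b_k\le C(E/h+\mathcal D)$.

Concavity gives $\omega(s)\le\omega(t)(1+s/t)$ for $t>0$. With $t=1$, this yields $q_k-b_k\le C\varepsilon_k$. With $t=\sqrt E$ and (3.2), it yields
$$\sum_k\int_{Q_k}|\nabla u_k|\,\omega(|\nabla u_k|)\le C\omega(\sqrt E)\sum_k\Big(\varepsilon_k+\frac{\varepsilon_k^2}{\sqrt E}\Big)\le C\frac{\sqrt E\,\omega(\sqrt E)}h.$$
(If $E=0$, the left side vanishes.) Thus $\sum q_k\le C\delta$.

Write $u=u_k$, $\xi=\xi_k$ and $F=\nabla\xi=I+\nabla u$, so that $DW(\nabla v)=R_kDW(F)$. Constants in estimates involving $\tilde\phi_K$ may depend on $\sigma$.

**Case (S1).** Take
$$\psi=R_k\big(\tilde\phi_K(x-ke_1)+\chi(x_1-k)Ku\big)\in W^{1,p}.$$
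This field vanishes for $x_1\le k-\frac12$ and equals $R_k\phi_+(\xi)=A(v-v_k)-\frac12R_kKe_1$ for $x_1\ge k+\frac32$. Together with (3.3), this gives (4.2). Next,
$$R_k^T\nabla\psi=\chi KF+\tilde H_K(x-ke_1)+\chi'Ku\otimes e_1.$$
The first term does no work, since $DW(F):KF=\tau(F):K=0$. Treating small and large $G$ separately, we have
$$|DW(I+G)|\le C(|G|+|G|^{p-1}),\qquad|DW(I+G)-\mathcal LG|\le C\big(|G|\omega(|G|)+|G|^p\big).$$
By Hölder's inequality, (3.3) and (3.4), the first bound gives $\int_{Q_k}|DW(F)||u|\le C\varepsilon_k^2$. The second gives $\int_{Q_k}|DW(F)-\mathcal L\nabla u|\le Cq_k$. This proves (4.3).

**Outer variations.** In the two remaining cases, $\psi$ is locally of the form $R_k\phi(\xi)$. Then
$$DW(\nabla v):\nabla\psi=\tau(F):(\nabla\phi)(\xi).\tag{4.4}$$
As in [MS], we use (W3) for small $G$ and (W4) otherwise, and obtain
$$|\tau(I+G)|\le C\big(|G|+W(I+G)\big),$$
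$$|\tau(I+G)-\mathcal LG|\le C\big(|G|\omega(|G|)+|G|^2+W(I+G)\big).$$
With (3.3), these give
$$\int_{Q_k}|\tau(F)|\min(1,|u|)+\int_{Q_k}|\tau(F)-\mathcal L\nabla u|\le Cq_k.\tag{4.5}$$

**Case (S2).** Put $\psi=R_k\tilde\phi_K(\xi)$ on $Q_k$. By (3.5), this vanishes where $x_1\le k-1$ and equals $R_k\phi_+(\xi)$ where $x_1\ge k+2$. Extend it to $U$ by these two formulas. The resulting field is admissible and satisfies (4.2).

Since $\tau$ is symmetric, (4.4) vanishes outside $Q_k$ and equals $\tau(F):\tilde H_K(\xi)$ in $Q_k$. There,
$$|\tilde H_K(\xi)-\tilde H_K(x-ke_1)|\le C\min(1,|u|).\tag{4.6}$$
So (4.5) gives (4.3).

**Case (S3).** Now the hinge must be the restriction of a single vector field on $\mathbb R^d$.

*Step 1: a chain of balls.* For integers $j\in[0,\ell]$, put $z_j=R_k^T(v_j-v_k)$. By (1.4) and (3.3),
$$\mu|i-j|\le|z_i-z_j|\le2|i-j|,\qquad|z_j-(j-k)e_1|\le1\ \text{ if }|j-k|\le N.$$
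Let $r=1+\sup_S|x'|$ and $a=\mu/8$. Fix an integer $m\ge2(r+6)$, and choose $N$ so that
$$\tfrac\mu4(N-m)\ge2(r+3)+2am.$$
Let $B_j$ be the open ball with centre $z_j$ and radius $r+3+a|j-k|$. Let $B_j'$ be the concentric ball with radius smaller by $1$. On $B_j$ define
$$f_j=\begin{cases}0&j\le k-m,\\ \tilde\phi_K&|j-k|<m,\\ \phi_+&j\ge k+m.\end{cases}$$
If $m\le\pm(j-k)\le N$, then $\pm w_1\ge2$ for all $w\in B_j$. Hence $f_j=\tilde\phi_K$ on $B_j$ whenever $|j-k|\le N$.

We claim that
$$|f_i(w)-f_j(w')|\le C|w-w'|\qquad(w\in B_i,\ w'\in B_j).$$
This is clear if $i,j\ge k+m$ or $i,j\le k-m$. In all other cases, both $|i-k|$ and $|j-k|$ are at most $|i-j|+m$. If then $|i-j|\le N-m$, both functions equal $\tilde\phi_K$ and both points lie in a fixed ball, so the claim holds. If instead $|i-j|>N-m$, then
$$|w-w'|\ge\mu|i-j|-2(r+3)-2a(|i-j|+m)\ge\tfrac\mu2|i-j|,$$
while $|f_i(w)|+|f_j(w')|\le C|i-j|$. This proves the claim.

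*Step 2: the test field.* The $f_j$ therefore define one smooth $C$-Lipschitz function on $\bigcup B_j$. Extend it to a bounded $C$-Lipschitz function $f$ on $\mathbb R^d$. Choose a cutoff $\zeta\in C_c^\infty(\bigcup B_j)$ with $\zeta=1$ on $\bigcup B_j'$ and $|\nabla\zeta|\le C$. With a fixed mollifier $\varrho$, put
$$\phi=\zeta f+(1-\zeta)(f*\varrho).$$
Then $\phi$ is smooth and bounded, and $\phi=f_j$ on $B_j'$. Since $|f-f*\varrho|\le C$, we have $|\nabla\phi|\le C$. The map $\xi$ sends the clamped face into $B_0'$, where $\phi=0$. Hence $\psi=R_k\phi(\xi)$ is admissible.

On $U_j=U\cap\{j\le x_1<j+1\}$ we have
$$|\xi-z_j|=|v-v_j|\le r+|u_j|.\tag{4.7}$$
By (3.3), for $t\in[j,j+1)$ it follows that $\bar v(t)=v_j+O(1)$ and
$$\bar\psi(t)=R_kf_j(z_j)+O(1)=\mathbf 1_{\{j\ge k\}}A(v_j-v_k)+O(1).$$
This proves (4.2).

*Step 3: the work of the stress.* Define
$$Y_k=\bigcup_j\big\{x\in U_j:|u_j(x)|>1+a|j-k|\big\},\qquad b_k=\int_{Y_k}\big(1+W(\nabla v)\big).$$
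We compare (4.4) with $\tau(F):\tilde H_K(x-ke_1)$. By (W4), both expressions contribute at most $Cb_k$ on $Y_k$.

If $x\in U_j\setminus Y_k$, then $\xi(x)\in B_j'$ by (4.7). For $|j-k|\ge m$, both expressions vanish at $x$. For $|j-k|<m$, we have $x\in Q_k$, the expression (4.4) equals $\tau(F):\tilde H_K(\xi)$, and (4.6) holds because $\xi(x)$ lies in a fixed ball. Thus (4.5) gives (4.3).

*Step 4: summation.* A point $x\in U_j$ lies in no $Y_k$ if $|u_j(x)|\le1$. Otherwise it lies in at most $C\min(|u_j(x)|,1/h)$ of these sets. Also $|u_j|\le|v-\bar v|+C$ on $U_j$. Therefore
$$\sum_kb_k\le C\sum_j\int_{U_j}|u_j|^2+C\int_UW(\nabla v)\big(1+\min(|v-\bar v|,1/h)\big)\le C\Big(\frac Eh+\mathcal D\Big).\qquad∎$$

## 5. Proof of Theorem 3

**Step 1: the balance of moments.** Define
$$M^h(s)=\int_s^L\operatorname{skew}\big(g(t)\otimes(\bar y(t)-\bar y(s))\big)\,dt=\int_s^L\operatorname{skew}(n\otimes\bar y')\,dt.$$
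This function is bounded, since $\|\bar y'\|_{L^2}\le C$. Let $\psi$ be the field of Lemma 8. By (4.2) and a change of variables,
$$h^3\int_0^\ell g(ht)\cdot\bar\psi(t)\,dt=h\,A:M^h(kh)+O(C_\sigma h^2).$$
Combine this with (3.1), (4.3), (4.1) and (2.4). Since $K$ is arbitrary, we obtain
$$\big|\Theta_{k+1}(u_k)-\Theta_k(u_k)-h\,\mathcal B^{-1}\big(R_k^TM^h(kh)R_k\big)\big|\le C_\sigma(q_k+h^2)+C\sigma\varepsilon_k.\tag{5.1}$$

**Step 2: corrected frames.** For $N\le k\le k_*$ put
$$\hat R_k=R_k\exp\Theta_k(u_k)\in SO(d).$$
By (2.3), $|\hat R_k-R_k|\le C\varepsilon_k$.

Fix $k<k_*$ and write $\varepsilon=\varepsilon_k+\varepsilon_{k+1}$. By (3.3), the rotation $P=R_k^TR_{k+1}$ has the form $I+T+O(\varepsilon^2)$, with $T$ skew and $|T|\le C\varepsilon$. Since $I+\nabla u_k=P(I+\nabla u_{k+1})$,
$$\|\nabla u_k-T-\nabla u_{k+1}\|_{L^2(Z_{k+1})}\le C\varepsilon^2.$$
By (2.3), $\Theta_{k+1}(u_k)=T+\Theta_{k+1}(u_{k+1})+O(\varepsilon^2)$. Consequently
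$$\hat R_k^T\hat R_{k+1}=e^{-\Theta_k(u_k)}\,P\,e^{\Theta_{k+1}(u_{k+1})}=I+\Theta_{k+1}(u_k)-\Theta_k(u_k)+O(\varepsilon^2).$$
Insert (5.1). Replacing $R_k$ there by $\hat R_k$ costs at most $Ch\varepsilon_k\le C(h^2+\varepsilon_k^2)$. Summing with (3.2) and Lemma 8 gives
$$\sum_{k=N}^{k_*-1}\big|\hat R_{k+1}-\hat R_k-h\,\mathcal F(\hat R_k,M^h(kh))\big|\le\Delta.\tag{5.2}$$
Here and below, the constants in $\Delta$ may increase from line to line.

**Step 3: comparison with the differential equation.** Let $k(s)$ be the integer in $[N,k_*]$ nearest to $\lfloor s/h\rfloor$, and put $\hat R(s)=\hat R_{k(s)}$. Since $|k(s)-\lfloor s/h\rfloor|\le N$, (3.3) gives
$$\|\nabla_hy-\hat R\|_{L^2(\Omega)}^2\le Ch\sum_k\varepsilon_k^2\le CE.\tag{5.3}$$
Note that $\sqrt E\le h+E/h\le\delta$. The function
$$\hat M(s)=\int_s^L\operatorname{skew}(n\otimes\hat Re_1)\,dt$$
is uniformly Lipschitz, and $\|\hat M-M^h\|_\infty\le C\sqrt E$ by (5.3). The map $\mathcal F$ is Lipschitz on bounded sets. Hence (5.2) implies
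$$\Big|\hat R(s)-\hat R(L)+\int_s^L\mathcal F(\hat R,\hat M)\,dt\Big|\le\Delta\qquad(0\le s\le L);$$
the Riemann sum and the two end pieces contribute $O(h)$.

Solve (1.3) with $R(L)=\hat R(L)$, $M(L)=0$ and $\gamma(0)=0$. The solution exists on all of $[0,L]$, because $R$ stays in $SO(d)$ and $|M'|\le\|g\|_{L^1}$. The function $e=|\hat R-R|+|\hat M-M|$ satisfies $e(s)\le\Delta+C\int_s^Le$. Gronwall's inequality gives $\|e\|_\infty\le\Delta$.

With (5.3), this yields $\|\nabla_hy-R\|_{L^2}\le\Delta$. Furthermore $\partial_1(y-\gamma)=(\nabla_hy-R)e_1$, $\|\nabla'y\|_{L^2}\le Ch$, and $y-\gamma=h\hat x$ on $\{x_1=0\}$. Hence $\|y-\gamma\|_{W^{1,2}}\le\Delta$.

Finally, (3.6) gives $|R(0)-I|\le\Delta+C\varepsilon_N$, and $h\varepsilon_N^2$ is the energy in $\{x_1<2Nh\}$. ∎

## 6. Consequences

Free-ended solutions are parametrized by $R(L)\in SO(d)$ and depend analytically on this parameter. In particular, they form a compact set in $C^0([0,L])$.

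**Proof of Theorem 1.** In case 1, $\delta\to0$ and $\sqrt E/h$ is bounded. Letting $\sigma\to0$ sufficiently slowly gives $\Delta\to0$. In case 2, take $\sigma=0$; then $\Delta\le C(h+E/h)\to0$.

In both cases $E_0/h\to0$, so the free-ended solutions of Theorem 3 satisfy $R(0)\to I$. A subsequence of them converges to a cantilever equilibrium, and $y^h$ has the same limit. ∎

**Proof of Theorem 2.** Pass to the convergent subsequence found in Section 3. We first verify (1.4). By (3.7), for $t-s\ge h$,
$$|\bar y^h(t)-\bar y^h(s)-(t-s)R^h(s)e_1|\le Ch\sqrt{t-s}+C(t-s)^{3/2}\le C(t-s)^{3/2}.$$
So there is $s_0>0$ such that (1.4) holds with constant $\frac12$ when $h\le|t-s|\le s_0$. For $|t-s|\ge s_0$, it holds with a fixed positive constant for all small $h$, because $\gamma$ is injective and $\bar y^h\to\gamma$ uniformly.

Next we show that $\mathcal D\to0$. Under condition 1, (3.5) gives $|y^h-\bar y^h|\le Ch$. Under condition 2, we also have $\|y^h-\bar y^h\|_\infty\to0$. In both cases $\mathcal D\le C\|y^h-\bar y^h\|_\infty\to0$. Under condition 3, $\mathcal D\to0$ because $y^h-\bar y^h\to0$ in measure.

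We conclude as in case 1 of Theorem 1. ∎

**Proof of Corollary 4.** Let $\Phi_g:SO(d)\to SO(d)$ send $R(L)$ to $R(0)$ for free-ended solutions. This map is real analytic. The set $\Phi_g^{-1}(I)$ is nonempty, since the clamped rod energy has a minimizer.

Łojasiewicz's inequality [BM, §6] states the following: if $f$ is analytic on a compact analytic manifold and has a zero, then $\operatorname{dist}(\cdot,f^{-1}(0))\le C|f|^\lambda$ for some $\lambda>0$. Applied to $f=|\Phi_g-I|^2$, it gives
$$\operatorname{dist}\big(R(L),\Phi_g^{-1}(I)\big)\le C|R(0)-I|^{2\vartheta}$$
for some $\vartheta\in(0,\frac12]$. For the solution of Theorem 3, the right side is $O(h^\vartheta)$. Lipschitz dependence on $R(L)$, together with (1.5), proves the first assertion.

If $I$ is a regular value of $\Phi_g$, the inverse function theorem allows $\vartheta=\frac12$. Finally, $\Phi_{Qg}(QP)=Q\Phi_g(P)$. So $I$ is a regular value of $\Phi_{Qg}$ exactly when $Q^T$ is a regular value of $\Phi_g$. By Sard's theorem, this holds for almost every $Q$. ∎

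**Proof of Theorem 5.** Pass to the convergent subsequence found in Section 3. Consider fields $\psi$ of the original class (S1) or (S2) that, near $\{x_1=\ell\}$, equal $A(v-\bar v(\ell))+w$ with $A\in\mathfrak{so}(d)$ and $w\in\mathbb R^d$.

The left side of (3.1) minus the right side is linear in $\psi$, and by hypothesis it vanishes when $(A,w)=0$. It therefore equals
$$hM_0^h:A+h^2n_0^h\cdot w$$
for some $M_0^h\in\mathfrak{so}(d)$ and $n_0^h\in\mathbb R^d$.

The construction in Lemma 8 does not use stationarity. For its hinge, $w=h^{-1}A(\bar y^h(L)-\bar y^h(kh))+O(1)$. Thus (5.1) holds with $h^2$ replaced by $h^2(1+|n_0^h|)$, and with
$$M^h(s)=M_0^h+\int_s^L\operatorname{skew}\big((n+n_0^h)\otimes(\bar y^h)'\big)\,dt.$$
Put $\Lambda_h=|M_0^h|+|n_0^h|$.

Suppose first that $\Lambda_h$ is bounded along a subsequence. Then Steps 2 and 3 of Section 5 apply with $n+n_0^h$ in place of $n$, and with terminal value $M_0^h$ for both $\hat M$ and $M$. Extract convergent subsequences of $M_0^h$, $n_0^h$ and $\hat R(L)$. As in Theorem 1, the limit solves (1.3) with force $n+n_0$.

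Suppose now that $\Lambda_h\to\infty$. Use (5.1) with $\sigma=1$, together with (2.3) and $q_k\le C\varepsilon_k$. Summing over $k$ with (3.2) gives
$$\sum_kh|M^h(kh)|\le C(1+h|n_0^h|).$$
Along a subsequence, $M^h/\Lambda_h$ converges uniformly to
$$M_*+\operatorname{skew}\big(n_*\otimes(\gamma(L)-\gamma(s))\big),\qquad|M_*|+|n_*|=1.$$
The preceding bound forces this continuous function to vanish identically. Taking $s=L$ gives $M_*=0$. Hence $\gamma(L)-\gamma(s)$ is parallel to $n_*\ne0$ for every $s$. Since $\gamma'$ is a continuous unit vector, it is constant, and $\gamma$ is a straight segment.

For the last assertion, the boundary condition gives $\gamma(L)=b$, and the argument for (3.6) gives $R(L)=Q$. Since $|b|<L$, the limit is not a straight segment. ∎

## 7. Proof of Theorem 6

Let $F_*=\operatorname{diag}(2,1,\dots,1)$. Choose smooth frame-indifferent cutoffs $\zeta_0,\zeta_1$ with values in $[0,1]$ and disjoint compact supports in $\{\det F>0\}$. We require $\zeta_0=1$ near $SO(d)$ and $\zeta_1=1$ near $SO(d)F_*$. Put
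$$W=\tfrac12\zeta_0\operatorname{dist}^2(\cdot,SO(d))+\zeta_1+(1-\zeta_0-\zeta_1)W_*.$$
We take $W_*=1+|F|^2$ for part 1, and $W_*=W_p$ with $p>d$ for part 2. In each case $W$ has the stated properties. Near $F_*$ we have $W=1$ and $DW=0$.

Since $g=0$, every free-ended solution has $M=0$ and constant $R$. We construct maps $V$ on the physical domain $(0,L)\times hS$ and put $y(x)=V(x_1,hx')$. The maps act as the identity in $x_3,\dots,x_d$, so we describe them in the $(x_1,x_2)$-plane.

**Part 1: a kink.** Let $o=(L/2,-h/2)$ and $\nu(t)=(\sin t,\cos t)$. For small $t>0$, the rays from $o$ in the directions $\nu(-t)$ and $\nu(t)$ cut a triangle of area $h^2\tan t$ out of the strip. Define $V$ as follows:

* to the left of the triangle, $V$ is the identity;
* to the right of it, $V$ is the clockwise rotation about $o$ by $2t$;
* in the triangle, $V(x)=o+F_t(x-o)$, where $F_t\nu(-t)=\nu(-t)$ and $F_t\nu(t)=\nu(3t)$.

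Then $V$ is continuous. As $t\to0$,
$$F_te_1=\frac{\nu(3t)-\nu(-t)}{2\sin t}\to2e_1,\qquad F_te_2=\frac{\nu(3t)+\nu(-t)}{2\cos t}\to e_2.$$
So for small $t$ we have $DW(\nabla V)=0$ almost everywhere. Thus $y$ is stationary, and $E_h(y)=h\tan t$.

For fixed $t$, the limit as $h\to0$ has a corner, so it is not an equilibrium. Moreover, $\nabla_hy$ equals each of two rotations, differing by the angle $2t$, on a set of measure at least $L/3$. Hence every free-ended solution satisfies
$$\|\nabla_hy-R\|_{L^2}\ge ct\ge cE/h,\qquad\|y-\gamma\|_{W^{1,2}}\ge\|\nabla'y\|_{L^2}\ge ch.$$
This proves part 1.

**Part 2: a ring.** Put
$$\kappa=\frac{2\pi}{L-h^2},\qquad\rho(x_2)=\frac{\sinh\kappa x_2}{\kappa\cosh(\kappa h/2)},\qquad\theta=\kappa(x_1-h^2).$$
For $|x_2|\le h/2$ we have $\rho-x_2=O(h^3)$ and $\rho'-1=O(h^2)$. Define the continuous map
$$V(x)=\begin{cases}\big(2x_1,\ x_2+h^{-2}x_1(\rho-x_2)\big)&0\le x_1\le h^2,\\[2pt] (2h^2,\kappa^{-1})+(\kappa^{-1}-\rho)(\sin\theta,-\cos\theta)&h^2\le x_1\le L.\end{cases}$$
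It satisfies the clamping condition.

In the first region, $\nabla V=F_*+O(h)$, so the stress vanishes. In the second region, let $R_\theta$ be the rotation by $\theta$. Then
$$\nabla V=R_\theta\operatorname{diag}(1-\kappa\rho,\rho'),\qquad DW(\nabla V)=R_\theta\operatorname{diag}(-\kappa\rho,\rho'-1).$$
Consequently $\operatorname{div}DW(\nabla V)=(\rho''-\kappa^2\rho)R_\theta e_2=0$. The lateral traction vanishes, because $\rho'(\pm h/2)=1$.

Both $V$ and $DW(\nabla V)$ have the same traces at the two ends $x_1=h^2$ and $x_1=L$ of the second region. For $\psi=\phi\circ V$, the two end terms in the integration by parts therefore cancel. Hence $y$ satisfies (S3).

Each region contributes $O(h^2)$ to $E_h(y)$. As $h\to0$, these deformations converge uniformly to a circle of length $L$, which is not a cantilever equilibrium for $g=0$. ∎
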